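# Chaos, multifractality and refined similarity in (1+1)-dimensional turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic tree models of turbulence are constructed for which chaos, anomalous scaling and the Refined Kolmogorov Hypothesis can be proved. The equations are quadratic, local and energy conserving, with the same couplings at every site and scale, ordinary viscosity and a constant force. The results hold for open sets of couplings and of initial data, uniformly in the Reynolds number. On the dyadic tree the exponents of the $p$-model are obtained to any prescribed accuracy, and the lognormal exponents to leading order. With more branches, every admissible concave curve of exponents is obtained to any prescribed accuracy. The topological entropy grows at least as a power of the Reynolds number.

## 1. Introduction

In a fully developed turbulent flow the transfer of energy to small scales is very uneven in space and time. This intermittency is measured by the exponents of the velocity differences and of the dissipation averaged over a box of size $r$:

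$$\langle|\delta_r v|^p\rangle\sim r^{\zeta(p)},\qquad \langle\varepsilon_r^p\rangle\sim r^{\tau(p)}.$$

The 1941 theory of Kolmogorov gives $\zeta(p)=p/3$, whereas the measured exponents lie on a strictly concave curve. The Refined Kolmogorov Hypothesis (RKH) [1] states that $|\delta_rv|^3/r$ and $\varepsilon_r$ scale alike, so that

$$\zeta(p)=p/3+\tau(p/3).\tag{1}$$

Fragmentation processes, such as the lognormal model [1], the $p$-model [2] and the She–Leveque model [3], describe the data well. They postulate the way in which an eddy shares its energy among smaller ones, and they have no equations of motion.

Benzi, Biferale, Tripiccione and Trovatore [4] placed a quadratic shell model on a dyadic tree. Their main result was that a deterministic system in one space dimension can be chaotic and multifractal and can obey the RKH. The evidence was numerical, as it is in the recent study of a Sabra model on a tree [5].

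Analytical results have been obtained by giving up part of this setting. Bianchi and Morandin [6] computed the exponents and the multifractal dissipation of the constant solution of an inviscid Katz–Pavlović tree [7,8], in which sibling nodes are given unequal couplings. With equal couplings, families of intermittent fixed points were found in [9,10]. These are time independent and inviscid, and the splitting at each node is chosen by hand. The solvable model of Mailybaev [11] is a chain and does not conserve energy. The models of [12,13] are stochastic. We know of no autonomous, homogeneous, viscous quadratic model for which the three properties observed in [4] have been proved.

The main result of this paper is the construction of such models. Their solutions distinguish between siblings although their equations do not. The RKH holds for the actual viscous dissipation, in every inertial box and at every time. The freedom in the exponents is also determined: apart from a Lipschitz bound, only the elementary kinematic constraints survive. The models are designed for the purpose, and the theorems do not cover the particular couplings simulated in [4].

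Several ingredients are borrowed. Using quadratic conservative interactions to imitate a prescribed dynamics is an idea of Tao [14,15]; see also [16]. Treating monomials as fast auxiliary variables is classical. We use an energy flux of Kovasznay's type [17], the simulation of a map by two alternately frozen variables [18], and a covering argument [19]. The new part is a set of estimates which make this imitation valid on the whole tree, through the dissipative range, for all times and independently of the viscosity.

The class of models and the theorems are given in Sec. 2, the construction in Sec. 3 and the proofs in Sec. 4. Sec. 5 contains the conclusions.

## 2. From fragmentation processes to trees

Fix $b\ge2$; the dyadic tree is $b=2$. A node $v$ of level $n\in\{0,\dots,N\}$ is a $b$-adic subinterval of $[0,1]$ of length $1/k_v$, where $k_v=k_n=b^n$. Its parent is $v^-$ and its children are $v1,\dots,vb$. We write $\operatorname{av}_i$ for $b^{-1}\sum_{i=1}^b$. Each node carries a velocity $u_v\in\mathbb R^d$, whose first component is called $x_v$.

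A node together with its children is a *cell*. A model is a single homogeneous quadratic map $B=(B_0,\dots,B_b)$ of the variables $(u,u_1,\dots,u_b)$ of a cell. If $B[v]$ is its value on the cell with parent $v$, and $v$ is the $i$-th child of $v^-$, the equations are

$$\dot u_v=k_vB_0[v]+k_{v^-}B_i[v^-]-\nu k_v^2u_v.\tag{2}$$

The first term is absent at level $N$. At the root only the component $x_0$ is kept, and the second term is replaced by the constant force $1$.

We impose two conditions. The first is

$$u\cdot B_0+\operatorname{av}_i\,u_i\cdot B_i=0,\tag{3}$$

so that the nonlinear terms conserve the energy $\frac12\sum_v|u_v|^2/k_v$. The second is that $B$ commutes with cyclic shifts of the children. The symmetries of (2) then act transitively on each level, and for $b=2$ they include all automorphisms of the tree. The maps $B$ satisfying both conditions form a vector space $\mathcal M_{b,d}$.

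As in [4], the structure functions and the coarse-grained dissipation are

$$S_p(n,t)=\frac1{k_n}\sum_{v\text{ of level }n}|u_v|^p,\qquad
\varepsilon_v=\sum_{w\supsetneq v}\nu k_w^2|u_w|^2+\sum_{w\subseteq v}\frac{k_v}{k_w}\,\nu k_w^2|u_w|^2 .$$

The local Reynolds number is $Re_v=|u_v|/(\nu k_v)$. We denote by $\bar\varepsilon_v(t)$ the mean of $\varepsilon_v$ over $A$ local turnover times, that is, over $[t,\,t+A/(k_v|u_v(t)|)]$.

Given $\eta>0$, we say that a model has property $(\mathrm T_\eta)$ if there are constants $A,C,V_*>0$ and $h\in(0,1)$ for which the following holds. Call a level $n$, and its nodes, *inertial* if

$$2\nu k_n^{1+h}\le V_* .\tag{4}$$

Whenever $0<2\nu\le V_*$ and $\nu k_N\ge1/V_*$, there is a compact forward invariant set $\mathcal T$ with non-empty interior, preserved by the cyclic shifts, such that:

* **RKH.** For every solution in $\mathcal T$, every time and every inertial node,
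$$\left|\frac{\bar\varepsilon_v}{k_v|u_v|^3}-1\right|\le\eta,\qquad \left|\ln\frac{\varepsilon_v}{k_v|u_v|^3}\right|\le\eta\ln Re_v .\tag{5}$$
* **Chaos.** The topological entropy of the flow on $\mathcal T$ is at least $C^{-1}\nu^{-(2-h)/(1+h)}$.

Call a function $\zeta$ on $[0,P]$, with $P>3$, *admissible* if it is concave, $\zeta(0)=0$, $\zeta(3)=1$, $\zeta(p)\le p$, and $(\zeta(p)-1)/p$ is non-decreasing.

These conditions are nearly forced if the scaling is to hold at a fixed time. Concavity follows from Hölder's inequality, and the last condition from the monotonicity of $\ell^p$ norms. The value $\zeta(3)=1$ expresses the RKH with a finite dissipation. Only the Lipschitz bound $\zeta(p)\le p$ is an additional restriction.

**Theorem 1.** *Let $P>3$ and $\eta>0$, and consider either of the following cases.*

*(a) $b=2$, and $\zeta$ is the $p$-model curve*
$$\zeta(p)=\frac p3-\log_2\frac{(1+c)^{p/3}+(1-c)^{p/3}}2,\qquad 0<c<\tfrac34 .$$

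*(b) $\zeta$ is any admissible function, and $b$ is sufficiently large.*

*Then for some $d$ there is a non-empty open set of models in $\mathcal M_{b,d}$ which have property $(\mathrm T_\eta)$ and for which*

$$C^{-1}k_n^{-\zeta(p)-\eta}\le S_p(n,t)\le C\,k_n^{-\zeta(p)+\eta}\tag{6}$$

*for every solution in $\mathcal T$, every time, every inertial level and all $0\le p\le P$. The constant $C$ is independent of $\nu$ and $N$.*

The value $c=0.4$ gives the splitting $0.7/0.3$ fitted to experiments in [2]. Case (b) includes the She–Leveque curve for $p\le12$.

In case (a) the initial data decide which child of each node is the stronger one. In case (b) the weights circulate among the children forever. A moving pattern is also possible on the dyadic tree.

**Theorem 2.** *Let $P>3$. There is $C_P$ such that, for all sufficiently small $c>0$ and all $\eta>0$, a non-empty open set of dyadic models has property $(\mathrm T_\eta)$ and the following further properties. On $\mathcal T$, each child of an inertial node is alternately stronger and weaker than its sibling. Averaged with any invariant probability measure on $\mathcal T$, the structure functions obey (6), with $\eta$ replaced by $C_Pc^3$ and*

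$$\zeta(p)=\frac p3-\frac{\mu}{18}\,p(p-3),\qquad \mu=\frac{c^2}{2\ln2}.$$

Every limit of time averages along a solution in $\mathcal T$ is such a measure.

## 3. The tree model

Suppose that a node sends to its $i$-th child the flux $k_vx_v^3W_i$ per unit length of the child, with $\operatorname{av}_iW_i=1$. If the weights $W_i$ vary slowly, we expect $x_{vi}/x_v\simeq(W_i/b)^{1/3}$, which is a fragmentation process. We let the weights depend on internal variables with their own slow dynamics, and then reproduce the whole scheme with quadratic terms.

Let $\mathbb S$ be the unit sphere of $(\mathbb R^4)^b$, on which the shift acts by permuting the $b$ factors. The internal dynamics is specified by the following data, which we call a *driver*:

* a smooth vector field $X$ on $\mathbb S$ that commutes with the shift;
* smooth functions $W_1,\dots,W_b$ on $\mathbb S$, permuted cyclically by the shift, with $\operatorname{av}_iW_i=1$ and $W_-:=\min_{i,\theta} W_i(\theta)>b^{-2}$;
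* a compact shift-invariant region $U\subset\mathbb S$ with non-empty interior, defined by finitely many smooth inequalities, such that $X$ points strictly inward on each face.

Explicit drivers are given in Sec. 4.2. Choose $L>0$ with $|X\cdot\nabla W_i|\le LW_-$. For a small speed $\delta>0$ define

$$1+2\gamma=\min\{(b^2W_-)^{1/3},\tfrac43\},\qquad \beta=\frac{3\delta L}\gamma,\qquad h=\frac{1-\log_bW_-}3+\frac\beta{\ln b}.\tag{7}$$

We always take $\delta$ so small that $\beta\le\gamma/4$. Then $0<h<1$. Since $\max W_i<b$, we may also assume that $\max W_i\le b(1-\beta)R^3$ for some $R<1$ independent of $\delta$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, zero near $0$ and one on $[\frac12,\infty)$, with $|s\chi'(s)|\le\delta L/(4b^5)$. A step function smoothed over a long interval of $\ln s$ will do. For $y=|y|\theta\in(\mathbb R^4)^b$, $Z=(r_i,y_i)_{i\le b}\in(\mathbb R^5)^b$ and a small $\rho>0$, set

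$$W_i(y)=1+\chi(|y|)\,(W_i(\theta)-1),\qquad G_i(Z)=\frac{W_i(y)}{r_i+\rho},$$

$$F(y)=(1-|y|^2)\,y+\delta\chi(|y|)\,|y|\,X(\theta).$$

Approximate $F$ and the $G_i$ by polynomials in $Z$, to within $\alpha/2$ on the set $\{0\le r_i\le1,\ |y|\le2\}$. Average the polynomials over the shifts, so that they have the symmetries of $F$ and $G_i$. If $J$ bounds their degrees, they are linear functions $\ell$ and $\ell_i$ of $(1,Z,\dots,Z^{\otimes J})$, which we take with symmetric coefficient tensors.

The active variables of a cell are the parent amplitude $x$, the amplitudes $x_i$ of the children, a vector $Y\in(\mathbb R^4)^b$, and tensors $M^{(j)}\in((\mathbb R^5)^b)^{\otimes j}$ for $1\le j\le J$. Child $i$ stores $Y_i$ and those blocks of each $M^{(j)}$ whose first index is $i$, the other indices being counted cyclically from $i$. A shift of the children thus acts on $Y$ and $M^{(j)}$ in the natural way.

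Put $M^{(0)}=x$, $M=(M^{(0)},\dots,M^{(J)})$ and $\mathbf Z=(x_i,Y_i)_{i\le b}$. For a large $K$, let the cell contribute the following terms, each multiplied by $k_v$, to the time derivatives of its variables:

$$\begin{aligned}
x&:\ -\operatorname{av}_i\,x_i\,\ell_i(M), &\qquad x_i&:\ x\,\ell_i(M),\\
Y&:\ x\,\ell(M), & M^{(j)}&:\ K\big(\mathbf Z\otimes M^{(j-1)}-xM^{(j)}\big).
\end{aligned}\tag{8}$$

The first line conserves energy, but the second does not yet. To correct this, define the velocity $u_i$ of a child to consist of $x_i$, its share of $\sigma Y$ and its share of $\sigma^2M^{(1)},\dots,\sigma^2M^{(J)}$, with $\sigma$ small. Let $H=(H_{x_i},H_Y)$ be the quadratic function of $M$ defined by

$$\mathbf Z\cdot H=\sum_{j=1}^JM^{(j)}\cdot(\mathbf Z\otimes M^{(j-1)})\quad\text{for all }\mathbf Z .$$

With (8), the left side of (3) equals

$$b^{-1}\Big[\sigma^2x\,Y\cdot\ell(M)+\sigma^4K\Big(\mathbf Z\cdot H-x\sum_{j\ge1}|M^{(j)}|^2\Big)\Big].$$

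It is cancelled exactly by adding to (8) the terms

$$x:\ -b^{-1}\Big[\sigma^2Y\cdot\ell(M)-\sigma^4K\sum_{j\ge1}|M^{(j)}|^2\Big],\qquad x_i:\ -\sigma^4KH_{x_i},\qquad Y:\ -\sigma^2KH_Y.\tag{9}$$

Together, (8) and (9) define a model in $\mathcal M_{b,d}$.

The coefficients in (9) tend to zero with $\sigma$. We shall therefore treat every model in $\mathcal M_{b,d}$ whose coefficients, in the variables $(x,Y,M)$, differ from those of (8) by less than a number $\Delta$ independent of $\sigma$. For small $\sigma$ these models form a non-empty open set.

## 4. Analytical results

### 4.1 The trapping region

Let $Y_v$ and $M_v^{(j)}$ be the auxiliary variables of the cell with parent $v$. For a child $w=vi$, put

$$r_w=\frac{x_w}{x_v},\qquad y_v=\frac{Y_v}{x_v}=|y_v|\theta_v,\qquad m_v^{(j)}=\frac{M_v^{(j)}}{x_v},\qquad Z_v=\frac{\mathbf Z_v}{x_v}.$$

We also use

$$g_v=\frac{\dot x_v}{x_v},\qquad V_v=\frac{\nu k_v}{x_v},\qquad \omega_v=k_vx_v(1+V_v),\qquad \Phi_v=x_v^2\omega_v .$$

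Thus $\omega_v$ is the sum of the turnover rate and the viscous rate. The flux into the subtree of $v$ is $\Pi_v=k_{v^-}u_v\cdot B_i[v^-]$, with $\Pi_0=x_0$ at the root. Constants in $O(\cdot)$ depend only on $b$ and the driver.

**Proposition.** *Fix a driver, a small $\delta$, and $\alpha_0>0$. The remaining parameters, and $V_*\le\beta$, can be chosen so that the following holds for all the models just described. If $0<2\nu\le V_*$ and $\nu k_N\ge1/V_*$, there is a compact, shift-invariant, forward invariant set $\mathcal T$ with non-empty interior on which:*

*(i) $0<x_v\le|u_v|\le(1+\beta)x_v$, $\ \frac12\le x_0\le2$, $\ r_w\le R$, and $|g_v|\le2\beta\omega_v$.*

*(ii) $\Pi_v=(1+O(\beta))\Phi_v$ and $\operatorname{av}_i\Phi_{vi}=k_vx_v^3+O(\beta)\Phi_v$, where the average is zero at level $N$.*

*(iii) At inertial nodes, $V_v\le V_*$, $\theta_v\in U$, and*

$$\Big|\ln r_{vi}-\tfrac13\ln\frac{W_i(\theta_v)}b\Big|\le\beta,\qquad \Big|\frac{\dot\theta_v}{\delta k_vx_v}-X(\theta_v)\Big|\le\alpha_0 .\tag{10}$$

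*Proof.* The parameters are chosen in the following order: $\chi$; $\rho$ and $V_*$; $\alpha$; the polynomials; a number $a>0$ introduced below; $K$; $\Delta$; $\sigma$. None of them depends on $\nu$ or $N$. We write $C_\rho$ and $C_K$ for constants that may depend on the choices up to $\rho$ and up to $K$, respectively.

For $w=vi$ define

$$Q_w=\frac{k_vx_v^2\,G_i(Z_v)}{x_w\omega_w},\qquad\text{and}\qquad Q_0=\frac1{x_0\omega_0}.$$

Let $\mathcal T$ be the set where all $x_v>0$ and

$$|Q_v-1|\le\beta\quad\text{at all nodes},\tag{11}$$

$$|y_v|\le\frac2{1+V_v}\quad\text{in all cells},\tag{12}$$

$$|m_v^{(j)}-Z_v^{\otimes j}|\le\frac{a_jK}{K+V_v}\quad\text{in all cells, for }1\le j\le J,\tag{13}$$

$$|y_v|\ge\tfrac12,\quad\theta_v\in U\quad\text{at inertial nodes}.\tag{14}$$

Here $a_j=a(4b+8)^{j-J}$. We take $a$ so small that (13) makes $\ell(m_v)$ and $\ell_i(m_v)$ agree with $F(y_v)$ and $G_i(Z_v)$ to within $\alpha$.

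We first derive some bounds on $\mathcal T$. We then check that, at a point of $\mathcal T$ where one of (11)–(14) is an equality, the flow crosses that face strictly inward. This implies forward invariance.

*Step 1: ratios.* Write $r=r_w$ and $V=V_v$. Since $\omega_w=k_vx_v(br+b^2V)$, the definition of $Q_w$ reads

$$W_i(y_v)=Q_w\,b\,r\,(r+\rho)(r+bV).\tag{15}$$

Together with (11), this gives

$$r\le R,\qquad \frac1{4b^4}\le(1+V)\,r\le\frac2\rho .\tag{16}$$

At the root $x_0(x_0+\nu)=1/Q_0$, so $\frac12\le x_0\le2$. Going down the tree with (16) shows that every $x_v$ is bounded above and away from zero. Hence $\mathcal T$ is compact.

If $V\le V_*$, then (15) and (16) give

$$|\ln(br^3/W_i(y_v))|\le2\beta+O(\rho+V_*)\le3\beta ,$$

and in particular $r\ge b^{-h}$. By induction on the level, $x_v\ge\frac12k_v^{-h}$ and $V_v\le V_*$ at all inertial nodes. This induction uses only (11). With (14), it proves the first inequality in (10).

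To produce points of $\mathcal T$, choose $|y_v|=1$ with $\theta_v\in U$ at the inertial nodes, and $y_v=0$ elsewhere. Solve $Q_v=1$ level by level, which is possible because the right side of (15) increases from $0$ to $\infty$ with $r$. Then set $m_v^{(j)}=Z_v^{\otimes j}$. If each $\theta_v$ is interior to $U$, all the inequalities are strict. So $\mathcal T$ has non-empty interior.

By (12), (13) and (16),

$$|Z_v|\le b+2,\qquad |Z_v|\le\frac{C_\rho}{1+V},\qquad |Y_v|+\sum_{j\ge1}|M_v^{(j)}|\le\frac{C_Kx_v}{1+V}\le C_Kx_w .\tag{17}$$

For small $\sigma$ it follows that $|u_w|\le(1+\beta)x_w$.

*Step 2: rates.* By (17), the deviation from (8) in the cell of $v$ changes the time derivative of any of its variables by at most $C_K\Delta k_vx_v^2$. Since $G_i\ge1/(2b^2)$, we have $k_vx_v^2=O(x_w\omega_w)$. Also $k_wx_w^2\le bk_vx_v^2$. So for small $\Delta$ the deviation changes $g_v$ by at most $\alpha\omega_v$, and changes $\dot Y_v$ and $\dot M_v^{(j)}$ by at most $\alpha k_vx_v^2$.

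The parent's cell, or the force at the root, contributes $\omega_vQ_v(1+O(\alpha))$ to $g_v$. The cell of $v$ contributes $-k_vx_v\operatorname{av}_i r_{vi}\ell_i(m_v)$. By (16),

$$\operatorname{av}_i\,r_{vi}G_i=1-\operatorname{av}_i\,W_ie_i,\qquad e_i:=\frac\rho{r_{vi}+\rho}\le4b^4\rho(1+V_v).\tag{18}$$

This second contribution is therefore $-k_vx_v+O(\rho+\alpha)\omega_v$. At level $N$ it is absent, but there $k_vx_v\le2V_*\omega_v$. Adding the viscous term, we obtain at every node

$$g_v=\omega_v(Q_v-1+z_v),\qquad |z_v|=O(\rho+\alpha+V_*)\le\frac{\gamma\beta}6 .\tag{19}$$

This completes (i).

The auxiliary variables are stored at the children, so their viscous rate is $b^2\nu k_v^2$. We drop the index $v$ and put $\Lambda=b^2V+g/(kx)$, so that $|\Lambda-b^2V|\le2\beta(1+V)$. Then

$$\dot y=kx\,[F(y)-\Lambda y+O(\alpha)],\tag{20}$$

$$\dot m^{(j)}=kx\,[K(Z\otimes m^{(j-1)}-m^{(j)})-\Lambda m^{(j)}+O(\alpha)].\tag{21}$$

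*Step 3: the faces (11).* We first bound $\dot W_i/W_i$, using (20).

* The tangential part of $F$ contributes at most $\delta Lkx$.
* The radial terms have $|1-|y|^2-\Lambda|\le2b^2(1+V)$, and $|W_i(\theta)-1|/W_-\le b^3$. By the choice of $\chi$ they contribute at most $\frac12\delta L\omega_v$.
* The error term contributes at most $\frac12\delta Lkx$ if $\alpha$ is small.

Hence

$$|\dot W_i/W_i|\le2\delta L\,\omega_v .\tag{22}$$

Next, $Q_w=k_vx_v^3W_i\,r/[(r+\rho)\Phi_w]$. With $e=e_i$, its logarithmic derivative is

$$\frac{\dot Q_w}{Q_w}=\frac{\dot W_i}{W_i}+(3-e)\Big(g_v-\Omega\,\frac{g_w}{\omega_w}\Big),\qquad \Omega=k_vx_v\Big(br+\frac{2-e}{3-e}\,b^2V\Big).\tag{23}$$

The key point is that a child relaxes faster than its parent, at every local Reynolds number:

$$\Omega\ge(1+\gamma)\,\omega_v .\tag{24}$$

If $V\ge2$, then $\Omega/(k_vx_v)\ge2V\ge\frac43(1+V)$, which suffices.

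If $V\le2$, then $e=O(\rho)$ by (18). By (15), the three numbers $br$, $b(r+\rho)$ and $b(r+bV)$ have product $b^2W_i/Q_w$. Comparing their arithmetic and geometric means gives

$$br+\tfrac13b^2V\ge(1+2\gamma)(1-\beta)-O(\rho).$$

Adding $\frac13b^2V\ge(1+2\gamma)V$, we find

$$\Omega/(k_vx_v)\ge(1+2\gamma)(1+V)-2\beta-O(\rho).$$

This proves (24), because $\beta\le\gamma/4$ and $\rho$ is small.

Now suppose that $Q_w=1+\beta$. By (19), $g_w/\omega_w\ge\beta(1-\gamma/6)$ and $g_v\le\beta(1+\gamma/6)\omega_v$. By (24), the bracket in (23) is at most $-\frac12\gamma\beta\omega_v$. Therefore

$$\dot Q_w/Q_w\le(2\delta L-\gamma\beta)\,\omega_v=-\delta L\omega_v<0 .$$

The face $Q_w=1-\beta$ is treated in the same way, with the signs reversed. At the root, $\dot Q_0/Q_0=-(1+(1+V_0)^{-1})g_0$, which has the required sign by (19).

*Step 4: the faces (12) and (14).* Put $s=1+V$, and note that $|\dot s/s|\le|g|\le2\beta s\,kx$. At $|y|=2/s$, equation (20) gives

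$$\frac1{kx}\frac d{dt}\ln(s|y|)\le1-\frac4{s^2}-4(s-1)+(4\beta+O(\alpha))\,s .$$

Since $3s+4/s^2\ge3\cdot9^{1/3}>5$, the right side is at most $-(1-4\beta-O(\alpha))s$, which is negative.

At an inertial node with $|y|=\frac12$, the logarithmic derivative of $|y|$ is at least $kx\,(\frac34-b^2V_*-4\beta-O(\alpha))$, which is positive.

For $|y|\ge\frac12$, the angular part of (20) is $\dot\theta=kx\,[\delta X(\theta)+O(\alpha)]$. For small $\alpha$ this gives the second inequality in (10), and it shows that $\theta$ crosses the faces of $U$ inward.

*Step 5: the faces (13).* We have $\dot r_w=r_w(g_w-g_v)$ and $\omega_w\le b^2\omega_v$. So (i), (16), (17) and (20) give $|\dot Z|\le C_\rho kx$ and $|\Lambda Z|\le C_\rho$.

Put $D_j=m^{(j)}-Z^{\otimes j}$, with $D_0=0$. By (21),

$$\dot D_j=kx\,[KZ\otimes D_{j-1}-(K+\Lambda)D_j+\mathcal R_j],\qquad|\mathcal R_j|\le C_1,$$

where $C_1$ is independent of $K$. Take $K\ge\max(1,4C_1/a_1)$. When (13) is an equality for $j$, we get

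$$\frac1{kx}\frac d{dt}\ln\big((K+V)|D_j|\big)\le-(K+V)+\frac K4+\frac{K+V}4+4\beta(1+V)<0 .$$

The second term on the right comes from $D_{j-1}$, the third from $\mathcal R_j$, and the last from the two occurrences of $g$. This proves the invariance of $\mathcal T$.

*Step 6: fluxes.* By (17) and Step 2, if $\sigma$ is small then

$$\Pi_w=k_vx_v^2x_w\,(G_i+O(\alpha))=\Phi_wQ_w(1+O(\alpha)).$$

At the root $\Pi_0=\Phi_0Q_0$. Moreover $\Phi_{vi}Q_{vi}=k_vx_v^3r_{vi}G_i$. Statement (ii) now follows from (11) and (18), and at level $N$ from $k_vx_v\le2V_*\omega_v$. ∎

### 4.2 Chaos

We now specify the drivers. Split $(\mathbb R^4)^b$ into shift-invariant subspaces $\mathbb C\oplus\mathbb R\oplus\mathbb R\oplus E$, where the shift rotates $\mathbb C$ by $2\pi/b$ and fixes the two lines. Where the first component $z$ is non-zero, we use as coordinates on $\mathbb S$ the angle $\varphi=\arg z$ and the other three components divided by $|z|$, called $\xi_1,\xi_2,\xi_3$. Let

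$$U=\{|\xi_1|\le4,\ |\xi_2|\le3,\ |\xi_3|\le1\}.$$

Near $U$, define $X$ as follows. The angle $\varphi$ has speed $1+\kappa\xi_1$, with $0<\kappa\le\frac18$, and

$$\frac{d\xi_1}{d\varphi}=\lambda_1(\varphi)(\xi_2-\xi_1),\qquad \frac{d\xi_2}{d\varphi}=\lambda_2(\varphi)(f(\xi_1)-\xi_2),\qquad \frac{d\xi_3}{d\varphi}=-\xi_3 .$$

Here $f(\xi)=-2\sin2\pi\xi$, and $\lambda_1,\lambda_2$ are smooth with period $2\pi/b$.

To choose them, first take $\lambda_2\ge0$ supported in the first half of a period and $\lambda_1\ge0$ in the second half, each with integral $4$. One period then takes $\xi_1$ to within $12e^{-4}<\frac14$ of $f(\xi_1)$. Now add a small positive constant to both functions. This preserves the bound $\frac14$ and makes $X$ point strictly into $U$.

We use two kinds of weights near $U$.

* *Rotating weights.* Set $W_i=w(\varphi+2\pi i/b)$, where $w>b^{-2}$ is smooth and $\operatorname{av}_i\,w(\varphi+2\pi i/b)=1$.
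* *Fixed orientation, for $b=2$.* Choose the plane $\mathbb C$ to be fixed by the shift instead. Separate from $E$ a line on which the shift acts as $-1$, and let $s$ be the corresponding coordinate. Add the equation $ds/d\varphi=s(4-s^2)$ and the conditions $1\le|s|\le3$. Set $W_{1,2}=1\pm c(1+\kappa\xi_1)\operatorname{sgn}s$, with $\kappa$ so small that both exceed $\frac14$.

In both cases we extend $X$ and $W_i-1$ to $\mathbb S$ by multiplying them by an invariant cut-off equal to one near $U$.

Consider a solution in $\mathcal T$ with $\varphi_v(0)=0$ at all inertial nodes. Let $\xi_v^{(j)}$ be the value of $\xi_1$ at node $v$ when $\varphi_v=2\pi j/b$. If $\alpha_0$ is small, then (10) gives

$$\dot\varphi_v\ge\tfrac14\delta k_vx_v,\qquad |\xi_v^{(j+1)}-f(\xi_v^{(j)})|\le\tfrac12 .\tag{25}$$

Let $I_\pm$ be the interval with centre $\pm\frac12$ and radius $\frac14$. On each of them $f$ increases from $-2$ to $2$.

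**Lemma.** *Assign to every inertial node any sequence of signs $\iota_{v,0},\dots,\iota_{v,l}$. Then some solution in $\mathcal T$ has $\xi_v^{(j)}\in I_{\iota_{v,j}}$ for all these $v$ and $j$.*

*Proof.* Use the initial data of Step 1, with $\varphi_v=0$, $\xi_2=0$, $\xi_3=0$, and $s=2$ if it is present. Let the numbers $\xi_v^{(0)}$ range over the cube $\prod_vI_{\iota_{v,0}}$. By (25), each $\xi_v^{(j)}$ is a continuous function on this cube.

For a given $v$, let $j$ be the first index at which $\xi_v^{(j)}$ is not interior to its prescribed interval, or let $j=l$ if there is none. Let $\Gamma_v$ be $4(\xi_v^{(j)}-\iota_{v,j}/2)$, truncated to $[-1,1]$.

The function $\Gamma_v$ is continuous. Indeed, if $j<l$ and $\xi_v^{(j)}$ is near the right endpoint of its interval, then $\xi_v^{(j+1)}>1$ by (25). So $\Gamma_v=1$ whether the exit occurs at $j$ or at $j+1$. The left endpoint is similar.

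Also $\Gamma_v=-1$ and $\Gamma_v=1$ on the two faces of the cube that correspond to $v$. By the Poincaré–Miranda theorem, all the $\Gamma_v$ vanish at a common point. At that point no exit occurs. ∎

Let $n$ be the last inertial level. It has $k_n$ nodes, and $k_vx_v\ge\frac12k_n^{1-h}$ at each of them. By (25), in a time $t$ each of these nodes completes at least $l=\lfloor c_0k_n^{1-h}t\rfloor$ periods, where $c_0>0$ is independent of $\nu$. The Lemma supplies $2^{lk_n}$ solutions with different sequences of signs.

Two of these solutions that stay close on $[0,t]$ have close lifted angles $\varphi_v$, since the angles agree initially. As $d\xi_1/d\varphi$ is bounded, their values $\xi_v^{(j)}$ are then close too. But $I_+$ and $I_-$ are a distance $\frac12$ apart. The solutions are therefore pairwise separated during $[0,t]$ by a distance independent of $t$.

The topological entropy is thus at least $c_0k_n^{2-h}\ln2$. Since $k_n\ge b^{-1}(V_*/2\nu)^{1/(1+h)}$, this is the bound required in $(\mathrm T_\eta)$.

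The chaos is present in the energy transfer itself: $\xi_1$ sets the speed of the rotating weights, and modulates the size of the weights of fixed orientation.

### 4.3 The energy dissipation field

We prove (5). Let $v$ be inertial, and let $\varepsilon_v^\circ$ be the second sum in the definition of $\varepsilon_v$, that is, the dissipation in the subtree of $v$.

Along the ancestors of $v$, the rate $k_wx_w$ grows by a factor at least $(1+2\gamma)e^{-\beta}\ge1+\gamma$ per level, by (10). Their total contribution is therefore

$$\varepsilon_v-\varepsilon_v^\circ=O(\nu k_v^2x_v^2)=O(\beta)\,k_vx_v^3 .\tag{26}$$

The energy density of the subtree is $\mathcal E_v=\frac12\sum_{w\subseteq v}(k_v/k_w)|u_w|^2$. By (3) it obeys the exact balance

$$\dot{\mathcal E}_v=\Pi_v-\varepsilon_v^\circ .$$

Since every ratio is at most $R<1$, we have $\mathcal E_v=O(x_v^2)$. By (ii) and $V_v\le\beta$, we have $\Pi_v=(1+O(\beta))k_vx_v^3$.

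Take $A=\beta^{-1/2}$. By (i), $|\dot x_v|\le4\beta k_vx_v^2$, so $x_v$ changes by a factor $1+O(\sqrt\beta)$ during $A$ turnover times. Averaging the balance over this interval, the term $\dot{\mathcal E}_v$ contributes $O(k_vx_v^3/A)$. With (26),

$$\bar\varepsilon_v=(1+O(\sqrt\beta))\,k_v|u_v|^3 .$$

For small $\delta$ this is the first inequality in (5).

For the instantaneous dissipation, compare two relations that hold at every node. The second follows from (i) and (ii):

$$\varepsilon_v^\circ=\nu k_v^2|u_v|^2+\operatorname{av}_i\,\varepsilon_{vi}^\circ,\qquad (1+O(\beta))\,\Phi_v=\nu k_v^2|u_v|^2+\operatorname{av}_i\,\Phi_{vi}.$$

They show that $\varepsilon_v^\circ/\Phi_v$ is $1+O(\beta)$ times a convex combination of $1$ and the ratios $\varepsilon^\circ_{vi}/\Phi_{vi}$. The children have total weight $(1+V_v)^{-1}+O(\beta)$ in this combination.

If $V_v\ge1$, this weight is at most $\frac23$. The same holds for all descendants, because $V_{vi}\ge bV_v$. Induction upward from level $N$ then gives $\varepsilon_v^\circ/\Phi_v=1+O(\beta)$, uniformly in $N$.

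Starting from an inertial node, every branch reaches $V\ge1$ within $1+\log_b(1/V_v)$ levels. Each of these levels costs a factor $1+O(\beta)$. With (26),

$$\Big|\ln\frac{\varepsilon_v}{k_v|u_v|^3}\Big|=O(\beta)\ln Re_v .$$

This is the second inequality in (5). Property $(\mathrm T_\eta)$ thus holds for all the drivers of Sec. 4.2, once $\delta$ is small.

The balance at the root also shows that the long-time mean of the total dissipation equals that of $x_0$. It stays in $[\frac12,2]$ as $\nu\to0$.

### 4.4 Scaling laws and the Refined Kolmogorov Hypothesis

Put $\Psi_p(\theta)=\operatorname{av}_iW_i(\theta)^{p/3}$. At an inertial node, (10) gives

$$e^{-p\beta}\le\frac{\operatorname{av}_i\,x_{vi}^p}{b^{-p/3}\,\Psi_p(\theta_v)\,x_v^p}\le e^{p\beta}.\tag{27}$$

Iterating from the root, we obtain (6) for small $\delta$, provided that

$$\big|\,p/3-\log_b\Psi_p(\theta)-\zeta(p)\,\big|\le\tfrac34\eta\qquad(\theta\in U,\ 0\le p\le P).\tag{28}$$

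*Proof of Theorem 1(a).* Use the weights of fixed orientation. As $\kappa\to0$, the function $\Psi_p$ converges to $\frac12[(1+c)^{p/3}+(1-c)^{p/3}]$, uniformly on $U$ and for $p\in[0,P]$. So (28) holds for small $\kappa$. ∎

*Proof of Theorem 1(b).* Every supporting line $c'+h'p$ of $\zeta$ at an interior point has $0\le c'\le1$ and $0\le h'\le1$, and so does the tangent at $p=0$. Indeed:

* $c'\ge0$, because $\zeta(0)=0$;
* $c'\le1$, by the monotonicity of $(\zeta-1)/p$;
* $h'\ge0$, because $c'+3h'\ge1$;
* $h'\le1$, by concavity and $\zeta(p)\le p$.

Replace $\zeta$ by a convex combination with $p/3$ that differs from it by at most $\eta/4$. Then all the slopes are bounded away from $1$.

Choose supporting lines $c_j+h_jp$, for $0\le j\le I$, whose minimum $\tilde\zeta$ is within $\eta/4$ of this function on $[0,P]$. Include the tangent at $0$, so that $c_0=0$, and a supporting line at $3$, so that $\tilde\zeta(3)=1$.

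For $1\le j\le I$, give the weight $b^{1-3h_j}$ to $\lceil b^{1-c_j}/(2I)\rceil$ children. For large $b$ at least $b/4$ children remain; give them the weight $b^{1-3h_0}$. Up to factors independent of $b$, the mean of the $(p/3)$-th powers of these weights is

$$\max_j\,b^{\,p/3-c_j-h_jp}=b^{\,p/3-\tilde\zeta(p)} .$$

For $p=3$ this equals $1$. Normalising the weights to have mean one therefore changes them by a bounded factor. The normalised weights $w_1,\dots,w_b$ exceed $b^{-2}$ when $b$ is large, since every $h_j<1$.

Let $w(\varphi)$ interpolate the values $w(2\pi i/b)=w_i$, using the translates of one smooth bump function that form a partition of unity, with at most two non-zero at any point. Use the rotating weights. For each $\varphi$ there are an integer $l$ and a number $\vartheta\in[0,1]$ such that

$$W_i=(1-\vartheta)w_{i+l}+\vartheta w_{i+l+1}\quad\text{for all }i .$$

Hence $\operatorname{av}_iW_i=1$, and $\Psi_p$ lies between $2^{-p/3}$ and $2$ times $\operatorname{av}_iw_i^{p/3}$. It follows that $p/3-\log_b\Psi_p$ differs from $\tilde\zeta(p)$ by at most a constant times $1/\ln b$. So (28) holds for large $b$. ∎

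*Proof of Theorem 2.* Use the rotating weights with $b=2$, $w=1+c\cos\varphi$ and $\kappa=c$. Take $\alpha_0\le c$, and take $\delta$ so small that $\beta\le c^3$. In this proof the implied constants depend only on $P$.

The angle $\varphi_v$ increases without bound. By (10), the ratio of the two children's velocities therefore passes repeatedly above and below one.

Here $\gamma=\frac16$, and we can take $L=O(c)$. By (7), (i) and (10), at an inertial node

$$g_v=O(c)\,\delta k_vx_v,\qquad \dot\varphi_v=(1+O(c))\,\delta k_vx_v .$$

Consequently

$$\frac d{dt}\big(x_v^{p-1}\sin2\varphi_v\big)=\delta k_vx_v^p\,\big(2\cos2\varphi_v+O(c)\big).$$

The left side has mean zero under any invariant measure on $\mathcal T$. Thus

$$\langle x_v^p\cos2\varphi_v\rangle=O(c)\,\langle x_v^p\rangle .$$

Taylor's formula gives

$$\Psi_p=1+\frac{c^2}{36}\,p(p-3)\,(1+\cos2\varphi)+O(c^4).$$

Averaging (27), we obtain

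$$\langle\operatorname{av}_i\,x_{vi}^p\rangle=2^{-p/3}\Big(1+\frac{c^2}{36}\,p(p-3)+O(c^3)\Big)\langle x_v^p\rangle .$$

Summing over each level and iterating proves the theorem. ∎

Finally, the first inequality in (5) gives, at each inertial level and each time,

$$(1-\eta)^{p/3}\le\frac{k_n^{-1}\sum_{v\text{ of level }n}\bar\varepsilon_v^{\,p/3}}{k_n^{p/3}\,S_p(n,t)}\le(1+\eta)^{p/3}\qquad(p\ge0,\ \eta<1).$$

The bounds are independent of $n$ and $\nu$, and they survive any averaging over time or initial data in $\mathcal T$. For the dissipation $\bar\varepsilon_v$, relation (1) is therefore exact, with no error of order $\eta$. This is so whether the exponents are defined by upper or by lower limits.

## 5. Conclusions

Chaos, anomalous scaling and refined similarity, observed numerically in [4], have been proved for open sets of quadratic, energy-conserving, homogeneous tree models. The estimates hold for every solution in a trapping region and are uniform in the viscosity. Unlike the solutions of [6,9,10], these solutions are viscous and time dependent, and their intermittency persists under perturbations of both the data and the couplings.

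The intermittency is a broken symmetry. The states in which all nodes of a level are equal form an invariant chain model, and there all the weights $W_i$ equal one.

The authors of [4] found that the exponents depend on the choice of couplings while the RKH does not, and they raised the question of which observables are universal. Theorem 1(b) gives a partial answer. If the branching number is free, then locality, homogeneity, scale invariance, energy conservation and the RKH together impose no closed constraint on admissible exponents. A theory that predicts their values must use more than these properties.

The results have the following limits.

* The number of components per node may be large, and the couplings come from a polynomial approximation.
* Helicity and phase-space volume are not required to be conserved.
* The exponents are confined to an arbitrarily narrow interval, but the existence of limiting exponents is not proved.
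* The RKH has constants independent of the Reynolds number when the dissipation is averaged over a fixed number of local turnover times. For the instantaneous dissipation it is proved up to a factor $Re_v^{\pm\eta}$.
* Chaos is proved in the sense of topological entropy. Whether almost every initial condition has a positive Lyapunov exponent remains open.
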